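\documentclass[aps,prb,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact shell structure of a polarized Fermi gas in the strong-coupling crossover between one- and three-dimensional lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the zero-temperature shell structure of a trapped, spin-imbalanced Hubbard model of coupled chains, exactly in the limit of strong attraction $U$. When the trap center is half filled, the one-dimensional structure with a polarized core gives way to the three-dimensional structure with a paired core at the interchain hopping $t_\perp=(1-\ln2)\,t_\parallel^2/|U|$. We also obtain this threshold at every lower filling, together with all boundaries between four shell structures. The derivation uses no mean-field or local self-energy approximation. Its main step is a proof that a finite density of pairs removes the interchain kinetic energy of the excess atoms at leading order. In the polarized core, the pair correlation across an excess atom is negative, as in a Larkin-Ovchinnikov state.
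\end{abstract}

\maketitle

How a paired Fermi system accommodates an excess of one spin species depends on its dimensionality. In one dimension (1D), the excess particles form the nodes of a Fulde-Ferrell--Larkin-Ovchinnikov (FFLO) pair field.~\cite{FF,LO,Yang} In a trap they first collect at the center and leave the edges paired.~\cite{Orso,Hu,Liao,HM} In three dimensions (3D) the shells appear in the opposite order.~\cite{Zwierlein,Partridge} An array of coupled chains interpolates between the two cases, and experiments locate the crossover by the hopping at which the shells invert.~\cite{Revelle}

Where does this inversion take place? The crossover has been studied by mean-field theory,~\cite{Parish,Sun,Sundar} by effective field theory,~\cite{Zhao} and numerically on ladders.~\cite{Feiguin} For the anisotropic Hubbard model, Kim and T\"orm\"a~\cite{KT} found three shell structures using dynamical mean-field theory (DMFT). That work was later extended in temperature and to nonlocal fluctuations.~\cite{H13,H14} The problem is sensitive to approximations: at low density, mean-field theory gives the 3D order of shells even for decoupled tubes.~\cite{Sundar} To our knowledge, no exact location of the inversion is known. Here we prove that at strong attraction it lies at
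\begin{equation}
t_\perp^{c}=[1-f+o(1)]\,\frac{t_\parallel^2}{|U|}. \label{main}
\end{equation}
The number $f$ is a thermodynamic function of the Heisenberg chain, evaluated at the central filling. It equals $\ln2$ at half filling.

The mechanism is related to Anderson's proposal that spin-charge separation confines electrons to chains.~\cite{Anderson} The anomalous propagation of one hole in one chain has been analyzed by bosonization and the Bethe ansatz.~\cite{SP} We need a stronger statement, valid for a finite density of excess atoms in a 3D array whose pairs can rearrange to help them hop. It concerns the energy, and does not exclude interchain coherence on smaller energy scales.~\cite{ET}

We consider the Hamiltonian of Ref.~\onlinecite{KT} on the cubic lattice,
\begin{align*}
\mathcal H={}&-\sum_{\langle xy\rangle\sigma}t_{xy}(c^\dagger_{x\sigma}c_{y\sigma}+\mathrm{h.c.})-|U|\sum_x n_{x\uparrow}n_{x\downarrow}\\
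&+\sum_{x\sigma}(V_x-\mu_\sigma)n_{x\sigma},
\end{align*}
with $t_{xy}=t_\parallel=1$ along the chains and $t_{xy}=t_\perp$ between them. We put $J=4/|U|$ and define scaled variables by
\begin{gather*}
t_\perp=\tau J,\qquad \mu_\uparrow+\mu_\downarrow=-|U|+Jb,\\
h=\tfrac12(\mu_\uparrow-\mu_\downarrow)=\tfrac12|U|-2+J\eta .
\end{gather*}
Thus $\mu_\uparrow=-2+J\nu$ with $\nu=\eta+b/2$. We first take $V_x=0$ in an open box of $\Omega$ sites with chains of length $L$. The thermodynamic limit always precedes $J\to0$, so we omit errors of order $\Omega/L$. The pressure $\mathcal P$, which is minus the ground-state energy per site, is convex. The spin density $m=n_\uparrow-n_\downarrow$ lies between the one-sided derivatives $J^{-1}\partial_\eta\mathcal P$. We write $y_+=\max(y,0)$, and $c,C$ denote positive constants independent of $J$ and of the volume.

The answer involves the Heisenberg chain. We label its basis by words $w$ of $n$ letters $0$ and $1$, and define
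\begin{equation}
K_n=-\sum_{j=1}^{n-1}\Pi_j-b\sum_{j=1}^n w_j+p(b)\,n .
\end{equation}
Here $\Pi_j$ projects letters $j,j+1$ on the singlet, and $p(b)$ makes the ground-state energy per letter vanish as $n\to\infty$. Cutting a bond raises the energy by between $0$ and $1$, so subadditivity gives
\begin{equation}
0\le\min K_n\le1,\qquad K_{n+n'}\ge K_n+K_{n'}-1. \label{cut}
\end{equation}
Since $\Pi_j\le w_j+w_{j+1}$, we have $p=0$ for $b\le-2$. A one-magnon trial state gives $p>0$ for $b>-2$. The function
\begin{equation}
f(b)=p(b)-b/2
\end{equation}
is even and convex. By the exact solution,~\cite{Griffiths,YY} it increases strictly with $|b|$ from $f(0)=\ln2$ to $f(\pm2)=1$. For $-2<b\le0$ that solution reads $p=-\int_{-\lambda_0}^{\lambda_0}g_1e\,d\lambda$, where
\[
e(\lambda)+\int_{-\lambda_0}^{\lambda_0}g_2(\lambda-\lambda')e(\lambda')\,d\lambda'=-b-\pi g_1(\lambda),
\]
$e(\pm\lambda_0)=0$, and $g_k(\lambda)=k/[2\pi(\lambda^2+k^2/4)]$.

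We shall prove two statements for $J\to0$ with $b,\eta$ fixed and $\tau$ tending to a finite limit.

(A) For $|b|<2$, and for every value of $\tau$,
\begin{align}
\mathcal P&=Jp(b)+\frac{2J^{3/2}}{3\pi}[\eta-f(b)]_+^{3/2}+o(J^{3/2}),\label{eos}\\
m&=\frac{J^{1/2}}{\pi}[\eta-f(b)]_+^{1/2}+o(J^{1/2}).\label{mag}
\end{align}
The total density tends to $2p'(b)$.

(B) For $b<-2$ the total density tends to zero. Moreover, $m=o(J^{1/2})$ if $\nu<-4\tau$, and $m\ge cJ^{1/2}$ if $\nu>-4\tau$.

We begin by eliminating the energy $|U|$. The transformation $c_{x\uparrow}\to(-1)^xc^\dagger_{x\uparrow}$, with $(-1)^x$ the sublattice sign, gives the repulsive model. An empty site and a pair become the two singly occupied states. These are our letters $0$ and $1$, with energies $0$ and $-Jb$. A lone $\uparrow$ atom becomes a hole of energy $2-J\nu$, and a lone $\downarrow$ atom becomes a doublon of energy $|U|-O(1)$. We denote the hole occupation by $q_x$ and put $N=\sum_xq_x$.

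The standard strong-coupling unitary transformation~\cite{MGY} brings the Hamiltonian to the form $\mathcal H_0+\dots+\mathcal H_3$ plus a remainder. Here $\mathcal H_0$ is the on-site part, and $\mathcal H_k$ is a sum of local terms of norm $O(J^{k-1})$ that contain $k$ hops and conserve the doublon number. By Taylor's formula the remainder consists of unitary conjugates of nested local commutators, so its norm is $O(J^3)\Omega$. Without doublons, $\mathcal H_1$ is the projected hopping and
\[
\mathcal H_2=-\frac J4\sum_x\Gamma_x^\dagger\Gamma_x,\quad
\Gamma_x=\sum_yt_{xy}(c_{x\downarrow}c_{y\uparrow}-c_{x\uparrow}c_{y\downarrow}).
\]

The ground state of $\mathcal H_0+\dots+\mathcal H_3$ contains no doublons. To see this, multiply each local term with $k\ge1$ by the projector on having no doublon in its support. This costs at most $C$ per doublon and makes the doublons static. Replacing each of them by a letter and restoring the missing terms costs at most another $C$, but gains $|U|-O(1)$.

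For bounded $\tau$, we may drop $\mathcal H_3$ and the interchain part of $\mathcal H_2$ with an error $O(J^2)\Omega$. Following Ogata and Shiba,~\cite{OS} we describe each chain by its hole positions and by the word that remains when the holes are removed. Hopping along a chain leaves the word unchanged and moves the holes as free spinless fermions. The Hamiltonian becomes
\begin{equation}
H=-Jp\,\Omega+T-J(\eta-f)N+JK+JB+T_\perp. \label{Heff}
\end{equation}
Here $T\ge0$ is the intrachain kinetic energy measured from the band bottom, $K$ is the sum of the $K_n$ over chains, and $T_\perp\ge-4t_\perp N$ is the interchain hopping. The operator $B$ has two parts. It contains $+\Pi_j$ for each bond of the word that is interrupted by holes. It also contains the jumps of a hole over two adjacent letters $j,j+1$, with amplitude $-\Pi_j/2$.

The holes turn out to be dilute and smoothly spread. For an interval $I$ of $R$ sites in one chain, let $N_I$ count its holes and let $\chi_I$ project on $N_I\ge1$. Let $T_I$ be the second quantization of $\sum|\psi_x-\psi_{x+1}|^2$, summed over bonds inside $I$. Let $\tilde q_I\le1$ be the occupation of the constant mode on $I$, and let $F_I$ project on $N_I=\tilde q_I=1$. The other modes have energy at least $R^{-2}$. Also, $|\psi_x|^2\le2|\bar\psi|^2+2R\sum|\psi_y-\psi_{y+1}|^2$, where $\bar\psi$ is the mean on $I$. Therefore
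\begin{gather}
\chi_I-F_I\le N_I-\tilde q_I\le R^2T_I,\label{flat}\\
q_x\le2/R+2RT_I\qquad(x\in I).\label{sob}
\end{gather}
Summing Eq.~(\ref{sob}) gives $N\le2\Omega/R+4R^2T$. Comparison with a state without holes shows that the ground state of $H$ obeys $\langle T+JK\rangle\le CJ\langle N\rangle$. Taking $R$ to be a small multiple of $J^{-1/2}$, we obtain
\begin{equation}
\langle N\rangle,\ \langle K\rangle\le CJ^{1/2}\Omega,\qquad\langle T\rangle\le CJ^{3/2}\Omega. \label{apriori}
\end{equation}

The two parts of $B$ cancel for such holes. On three sites $x-1,x,x+1$ containing one hole, they act as
\[
\Pi\otimes\big[\,|x\rangle\langle x|-\tfrac12(|x-1\rangle\langle x+1|+\mathrm{h.c.})\big],
\]
and the bracket has zero expectation in the constant mode. The remaining terms of $B$ are bounded by $\sum_xq_xq_{x+1}$. Equation~(\ref{flat}) with $R=3$ and the Schwarz inequality then give $|\langle B\rangle|\le C(\langle N\rangle\langle T\rangle)^{1/2}$. Hence $J\langle B\rangle=O(J^2)\Omega$.

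The difficult term is $T_\perp$, which by counting alone is as large as $T$. An interchain hop deletes a letter from one word and inserts it in another. We show that deletions at different places lead to almost orthogonal states.

Fix a letter $\sigma$. Let $a_x$ delete the letter at position $x$ if it equals $\sigma$, and give zero otherwise. For a window $W$ of $\ell$ consecutive letters, put
\[
A=\ell^{-1}\sum_{x\in W}a_x\otimes v_x,
\]
where the $v_x$ act on other degrees of freedom and $\|v_x\|\le1$.

\emph{Lemma.} Let $|b|<2$ and $\epsilon>0$. There are $\ell$ and $C_\epsilon$ such that, for every $n$, there exist operators $0\le Y_W\le2$ on words of length $n$ with
\begin{equation}
A^\dagger A\le Y_W,\qquad\sum_WY_W\le\epsilon n+C_\epsilon(K_n+1). \label{lemma}
\end{equation}
The first inequality holds for both $\sigma$ and all choices of $v_x$.

The proof has three steps, of which the first is a concavity property. We remove the Marshall sign~\cite{Marshall} $(-1)^{\sum_jjw_j}$, so that $\Pi_j=\frac12(\mathbf 1[w_j\ne w_{j+1}]+S_j)$. Here $S_j$ exchanges unequal letters and annihilates equal ones. The ground state with $M$ ones is then unique and positive. We regard it as a function of integer heights with $z_j-z_{j-1}=w_j$, set to zero on other height sequences.

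Let $\mathcal C$ be the class of functions $\Phi\ge0$ that are invariant under a common shift of all heights and satisfy
\[
\Phi(z\vee z')\,\Phi(z\wedge z')\ge\Phi(z)\,\Phi(z'),
\]
where $\vee$ and $\wedge$ are the pointwise maximum and minimum. This class is closed under products, limits, and identification of variables up to constants. It is also closed under summation over a variable.~\cite{KR} A function of two heights belongs to $\mathcal C$ exactly when it is a log-concave function of their difference, supported on an interval. Such arguments are familiar from the theory of random surfaces.~\cite{Sheffield}

The indicator of words with $M$ ones lies in $\mathcal C$. For $\lambda>0$, the operator $1+2\lambda\Pi_j$ changes only $z_j$, and its kernel between allowed heights is
\[
(1+\lambda)^{\mathbf 1[z_{j+1}-z_{j-1}=1]}\Big(\frac{\lambda}{1+\lambda}\Big)^{|z_j-z_j'|}.
\]
Each factor is log-concave on its allowed range, so this operator preserves $\mathcal C$. By the Trotter formula and projection in imaginary time, the ground state lies in $\mathcal C$. So does its restriction to a window when the outside letters are fixed.

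The second step concerns any normalized $\phi\in\mathcal C$ that is positive on the words of length $\ell$ with a given number of ones, and zero on all others. Let $\psi$ be $\phi$ with the Marshall sign restored, and let $\mathbb E$ average with weight $\phi^2$. We say that a run starts at $y$ if the $s$ letters $y,\dots,y+s-1$ are equal, and we write $r$ for the number of such $y$ divided by $\ell$. We claim that
\begin{equation}
\gamma(\phi)\equiv\max_\sigma\frac1{\ell^2}\sum_{x,y}|\langle a_x\psi|a_y\psi\rangle|\le3\theta+\frac{\mathbb Er}{\theta} \label{gram}
\end{equation}
for every $\theta>0$, once $\ell$ exceeds a bound depending only on $\theta$ and $s$.

Exchanging the letters preserves $\mathcal C$, so we take $\sigma=0$. Fix $x$. For $y>x$ and $w_y=0$, let $C_yw$ be the word obtained by moving this zero to position $x$ and shifting the intervening letters to the right. Then
\begin{gather*}
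\langle a_x\psi|a_y\psi\rangle=\sum_k(-1)^kO_y(k),\\
O_y(k)=\sum\nolimits'\phi(w)\,\phi(C_yw).
\end{gather*}
The primed sum runs over words with $w_y=0$ and exactly $k$ ones in $[x,y]$. Both factors belong to $\mathcal C$ as functions of the heights of the shortened word, and $k$ is a difference of two of those heights. Thus $O_y(k)$ is log-concave in $k$. The alternating sum of a nonnegative unimodal sequence is bounded in modulus by its largest term, which we denote by $O_y(k_y)$.

Suppose $y\le\ell-s+1$. On the words that contribute to $O_y(k_y)$ and have no run starting at $y$, define
\[
u_y(w)=\min\{1,\ \phi(C_yw)^2/\phi(w)^2\},
\]
and put $u_y=0$ on all other words. The Schwarz inequality gives
\begin{equation}
O_y(k_y)\le(2\,\mathbb Eu_y)^{1/2}+(\mathbb E\,\mathbf 1[\text{run at }y])^{1/2}. \label{hell}
\end{equation}
Call $y$ exceptional if $\mathbb Eu_y\ge\delta\equiv\theta^2/2$. We now bound the number of exceptional positions independently of $\ell$.

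Let $X_k$ be the position of the $k$th one in $[x,\ell]$, or $\infty$ if there is none. If $u_y>0$, then $0<X_{k_y+1}-y<s$. Hence at most $s/\delta$ exceptional positions share one value of $k_y$. Choose exceptional positions $y_1,\dots,y_D$ with distinct values $k_1<\dots<k_D$, and abbreviate $u_{y_j},C_{y_j}$ to $u_j,C_j$. Let $u_j'\phi^2$ be the image of the measure $u_j\phi^2$ under $C_j$. By construction $0\le u_j'\le1$. Put
\[
\alpha_i=\min\{s,(X_{k_i+1}-y_i)_+\},\qquad\beta_j=u_j'-u_j.
\]
On the support of $u_j$, the map $C_j$ raises $X_k$ by one for $k\le k_j$ and fixes the other $X_k$. Therefore
\[
\mathbb E\,\alpha_i\beta_j=\mathbb E\,u_j(\alpha_i\circ C_j-\alpha_i)\ 
\begin{cases}\ge\mathbb E\,u_iu_j,&i<j,\\ =0,&i\ge j.\end{cases}
\]
Hilbert's inequality states that the matrix with entries $1/(j-i)$ and zero diagonal has norm at most $\pi$.~\cite{MV} Applying it word by word, as in the classical estimate for triangular truncation,~\cite{KP} we get
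\[
\sum_{i<j}\frac{\mathbb E\,u_iu_j}{j-i}\le\mathbb E\sum_{i\ne j}\frac{\alpha_i\beta_j}{j-i}\le\pi sD.
\]
On the other hand, $(1+|i-j|)^{-1}=\int_0^1\lambda^{|i-j|}d\lambda$ is a positive semidefinite matrix with row sums at least $\ln D$. Jensen's inequality then yields
\[
\delta^2D\ln D\le\sum_{i,j}\frac{\mathbb E\,u_iu_j}{1+|i-j|}\le(1+2\pi s)D.
\]
Thus $\ln D\le(1+2\pi s)/\delta^2$. Exceptional pairs, diagonal pairs, and pairs with $y>\ell-s+1$ therefore contribute $O(1/\ell)$ to $\gamma$. By Eq.~(\ref{hell}), the others contribute at most $\theta+2(\mathbb Er)^{1/2}\le2\theta+\mathbb Er/\theta$. This proves Eq.~(\ref{gram}).

The third step shows that every state of low energy density is locally made of such functions $\phi$. Divide the word into segments of $\Lambda$ letters. On one segment, let $\Phi$ be the positive ground state with $M$ ones and $E_M\ge0$ its energy. Define $\rho_j(w)=(S_j\Phi)(w)/\Phi(w)$. The eigenvalue equation gives, in this sector,
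\[
K_\Lambda-E_M=\sum_jd_j,\qquad d_j=\tfrac12(\rho_j-S_j)\ge0.
\]
Positivity holds because each nonzero $2\times2$ block of $2d_j$ has diagonal entries $\rho,1/\rho$ and off-diagonal entries $-1$.

For a window $W$ inside the segment, define a block by fixing the letters outside $W$ and the number of ones inside. Let $d_W$ be the sum of the $d_j$ within $W$. In each block it has a unique null vector $\phi$, the restriction of $\Phi$. Let $Q_W$ project on these vectors. In blocks where all $\rho_j$ within $W$ are at most $\rho_*$, the Perron-Frobenius theorem and compactness give $d_W$ a gap $g=g(\ell,\rho_*)>0$.

The other blocks cost energy. Indeed $\rho_j\le2K_\Lambda+1$, and a permutation $\varpi$ of $W$ affects at most $\ell+1$ bonds, so $\rho_j\circ\varpi\le2K_\Lambda+2\ell+3$. The indicator of those blocks is at most $\sum_{\varpi,j}(\rho_j\circ\varpi)/\rho_*$. Hence
\[
1-Q_W\le d_W/g+C_\ell(K_\Lambda+1)/\rho_*.
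\]
Set $Q_W=0$ for the windows not contained in a full segment, of which there are at most $\ell n/\Lambda+\Lambda$. By Eq.~(\ref{cut}), the $K_\Lambda$ sum to at most $K_n+n/\Lambda$. Consequently
\begin{align}
\sum_W(1-Q_W)\le{}&\Big(\frac{\ell}{g\Lambda}+\frac{2C_\ell}{\rho_*}+\frac\ell\Lambda\Big)n\nonumber\\
&+C_{\ell,\rho_*,\Lambda}(K_n+1). \label{Q}
\end{align}
Choosing first $\rho_*$ and then $\Lambda$ large makes the coefficient of $n$ smaller than $\theta^2$.

We can now finish the lemma. Restore the Marshall signs and put
\[
Y_W=2(1-Q_W)+2\sum_{\text{blocks}}\gamma(\phi)\,|\psi\rangle\langle\psi|.
\]
The operator $A^\dagger A\le1$ preserves the blocks, so
\[
A^\dagger A\le2(1-Q_W)+2Q_WA^\dagger AQ_W\le Y_W\le2.
\]
Equation~(\ref{gram}) and the bound $Q_WrQ_W\le2r+2(1-Q_W)$ give
\[
Y_W\le6\theta+4r/\theta+(2+4/\theta)(1-Q_W).
\]
The two constant words are eigenstates of $K_s\ge0$ with energies at least $c_0s$, where $c_0=\min\{p(b),p(-b)\}$. This constant is positive because $|b|<2$. Averaging Eq.~(\ref{cut}) over the $s$ tilings by intervals of length $s$ yields $\sum_Wr\le(K_n+n/s)/c_0$. For $\epsilon<1$, choose $\theta=\epsilon/16$, then $s\ge1/(c_0\theta^2)$, and then $\ell$. Together with Eq.~(\ref{Q}), this proves Eq.~(\ref{lemma}).

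We apply the lemma to the ground state $\Psi$ of $H$. Take neighboring chains $1,2$ and an interval $I$ of $\ell$ sites. Let $\mathcal X_I$ be the sum over $x\in I$ of the hops that move a letter $\sigma$ from chain 2 into a hole of chain 1. Then $T_\perp$ is the sum of $-t_\perp\mathcal X_I/\ell$ over all intervals, both letters, and all ordered pairs of neighboring chains. We have $\|\mathcal X_I\|\le\ell$ and $\mathcal X_I=\chi_I^{(2)}\mathcal X_I\chi_I^{(1)}$.

Put $G_{12}=F_I^{(1)}(1-\chi_I^{(2)})$ and define $G_{21}$ likewise. For fixed hole positions outside $I$, the operator $G_{21}\mathcal X_IG_{12}$ has the form $A$. The factor $1/\ell$ comes from the two constant modes, and $v_x$ is the insertion into chain 1 with its fermion sign. Let $Y_I$ be $Y_W$ for the corresponding window of chain 2, or zero if that chain has a hole in $I$. Then
\begin{align}
|\langle\mathcal X_I\rangle|\le{}&\langle N_I^{(2)}\rangle^{1/2}\langle N_I^{(1)}Y_I\rangle^{1/2}\nonumber\\
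&+\ell\,\langle N_I^{(2)}\rangle^{1/2}\langle\chi_I^{(1)}-G_{12}\rangle^{1/2}\nonumber\\
&+\ell\,\langle N_I^{(1)}\rangle^{1/2}\langle\chi_I^{(2)}-G_{21}\rangle^{1/2}. \label{hop}
\end{align}
By Eq.~(\ref{flat}), $\chi_I^{(1)}-G_{12}\le\ell^2T_I^{(1)}+N_I^{(1)}\chi_I^{(2)}$.

It remains to exclude that the holes gather at rare favorable places. Let $0\le Z_I\le2$ act on chain 2, and let $\bar Z$ be the average of $\langle Z_I\rangle$ over the lattice. Equation~(\ref{sob}) on chain 1, with $R\simeq\kappa J^{-1/2}$, and Eq.~(\ref{apriori}) give
\[
\frac1\ell\sum\langle N_I^{(1)}Z_I\rangle\le C\Big(\frac{\bar Z}\kappa+\kappa^2\Big)J^{1/2}\Omega,
\]
where $C$ does not depend on $\ell$ or $\kappa$. For $Z_I=\chi_I^{(2)}$ we have $\bar Z\to0$, so the sum is $o(J^{1/2})\Omega$. For $Z_I=Y_I$, Eqs.~(\ref{apriori}) and (\ref{lemma}) give $\bar Z\le\epsilon+o(1)$, and we take $\kappa=\epsilon^{1/3}$. Summing Eq.~(\ref{hop}) with the Schwarz inequality, we find
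\begin{equation}
|\langle T_\perp\rangle|\le[C\epsilon^{1/3}+o(1)]\,t_\perp J^{1/2}\Omega. \label{conf}
\end{equation}
Since $\epsilon$ is arbitrary, $\langle T_\perp\rangle=o(J^{3/2})\Omega$.

Statements (A) and (B) now follow. As $K\ge0$, the energy of $\Psi$ is at least $-Jp\,\Omega$ plus the free-fermion minimum of $T-J(\eta-f)N$, up to $o(J^{3/2})\Omega$. This value is attained by placing on each chain the Fermi sea of holes times the ground state of $K_n$, a state in which $\langle T_\perp\rangle=0$. This proves Eq.~(\ref{eos}). Derivatives of convex functions converge wherever the limit is differentiable, which gives Eq.~(\ref{mag}) and the total density.

For $b<-2$ we use only $T_\perp\ge-4\tau JN$ and obtain
\[
0\le\mathcal P\le\frac{2J^{3/2}}{3\pi}(\nu+4\tau)_+^{3/2}+o(J^{3/2}).
\]
The ideal gas of $\uparrow$ atoms shows that $\mathcal P\ge cJ^{3/2}$ when $\nu>-4\tau$. Convexity then gives (B).

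Two known 1D results serve as checks. At half filling, Eq.~(\ref{mag}) puts the onset of polarization at $2h=|U|-4+8\ln2/|U|$, the expansion of the Lieb-Wu gap.~\cite{LW} At vanishing density it gives $2h=|U|-4+8/|U|$, the expansion of the binding energy $\sqrt{U^2+16}-4$.

We now add the trap $V_x=J\xi^2/2$, where $\xi$ is the coordinate along the chains in units of a trap length $L_t$. The chains end at a large fixed $|\xi|$. Cutting them into pieces of length $L'$ and freezing the potential on each piece changes the energy per site by $O(1/L'+L'/L_t)$. The same holds with an additional field on any interval of $\xi$. By convexity, the coarse-grained profiles for $L_t\to\infty$ are therefore those of the uniform system, with constant $\eta$ and
\[
b=b_0-\xi^2 .
\]
We take $-2<b_0\le0$, so that the central density $n_0=2p'(b_0)$ is at most one.

Table~\ref{tab} presents the resulting phase diagram. The natural scale of the spin density is $J^{1/2}$. We call a shell polarized if $m$ is of this order, and paired if it contains pairs and $m=o(J^{1/2})$. The pairs occupy $\xi^2<b_0+2$. By (A), this cloud is polarized where $f(b_0-\xi^2)<\eta$, a region that grows outward from the center. By (B), polarized edges occupy
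\[
b_0+2<\xi^2<b_0+2\eta+8\tau,
\]
and exist exactly when $\eta>1-4\tau$.

\begin{table}
\caption{\label{tab}Shell structures for $J\to0$, listed from the center outward, with $f_0=f(b_0)$. The labels I--III follow Ref.~\onlinecite{KT}. No shell is polarized for $\eta<\min\{f_0,1-4\tau\}$.}
\begin{ruledtabular}
\begin{tabular}{lll}
 &Range of field&Shells\\ \hline
1D&$f_0<\eta<1-4\tau$&polarized, paired\\
I&$1-4\tau<\eta<f_0$&paired, polarized\\
II&$\max\{f_0,1-4\tau\}<\eta<1$&polarized, paired, polarized\\
III&$\eta>1$&polarized throughout
\end{tabular}
\end{ruledtabular}
\end{table}

With increasing polarization, the gas passes through the structures 1D, II, III if $4\tau<1-f(b_0)$, and through I, II, III if $4\tau>1-f(b_0)$. The four boundary lines of the first two structures meet at $4\tau=1-f(b_0)$, which is Eq.~(\ref{main}). The balance is simple: an excess atom gains $J[1-f(b_0)]$ by moving from the edge to the center, but loses all of its interchain kinetic energy $4t_\perp$. The coefficient $1-f$ rises from $\pi^2n_0^2/16$ at low density to $1-\ln2\approx0.307$ at half filling.

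Structure I persists through the rest of the crossover. Let $\tau\to\infty$ with $t_\perp\le1$, and write $\mu_\uparrow=-2-4t_\perp+Ja$ with $a$ bounded. Put $b_s=2+4t_\perp^2$ and fix $\kappa>0$. We claim that
\begin{equation}
\begin{aligned}
m&=O(J^2)&&\text{for }|b|\le b_s-\kappa,\\
m&\ge cJ^{3/2}&&\text{for }b\le-b_s,\ a\ge\kappa .
\end{aligned}\label{large}
\end{equation}
Thus, for a field with $a>0$ at the boundary of the pair cloud, the edges are polarized while the interior holds a vanishing fraction of the excess atoms.

To prove this we keep $\mathcal H_2$ and $\mathcal H_3$ in full. Three hops cannot restore single occupancy on a bipartite lattice. Hence all their terms other than the exchange $-Jt_{xy}^2\Pi_{xy}$ require a hole, and sum to at least $-CJN$. For $b\le-b_s$, the exchange and field terms together are nonnegative. It follows that $\mathcal P=O(J^3)$ at $a=-C$. The ideal gas gives $\mathcal P\ge cJ^{5/2}$ at $a\ge\kappa$, and convexity yields the second line of Eq.~(\ref{large}).

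For the first line, tile the box by cubes of side $\ell$. The hopping energy above the band bottom is at least $t_\perp$ times the sum, over bonds inside cubes, of the nonnegative operators $q_x+q_y-(\text{hop})_{xy}$. In one cube, a null vector of this sum has amplitudes of equal modulus on configurations related by a hop, and vanishes when two holes are adjacent. It thus has at most one hole. If it has one, its letters have maximal total spin, by Nagaoka's theorem.~\cite{Nagaoka,Tasaki} All states with holes that are orthogonal to the one-hole states of maximal spin therefore cost at least $c_\ell t_\perp$. We replace the hopping by this penalty, which makes the holes static.

Detach each cube containing holes, at a cost $CJ\ell^2$, and compare it with the ground state of a cube without holes. That state has energy at most $-J(b_++c)\ell^3$, as one sees by placing one magnon in each subcube of a large fixed size. A cube of maximal spin has no exchange energy, so it lies higher by at least $J(c\ell^3-C\ell^2)$. This is positive for large $\ell$. Any other cube with holes lies higher by at least $c_\ell t_\perp-CJ\ell^3$, which is positive for large $\tau$. Reattaching the cubes cannot raise the energy, so the ground state has no holes. Thus $\mathcal P$ is independent of $a$ up to $O(J^3)$, and convexity completes the proof of Eq.~(\ref{large}).

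At finite $\tau$, the polarized core also carries the local signature of the Larkin-Ovchinnikov state. Let $\Delta_x=c_{x\downarrow}c_{x\uparrow}$ in the original variables, and let $x\pm1$ be the neighbors along the chain. For $-2<b\le0$, the spatial average in the uniform ground state obeys
\begin{equation}
\mathrm{Re}\,\langle\Delta^\dagger_{x-1}\,q_x\,\Delta_{x+1}\rangle\le-c_b\,m+o(J^{1/2}), \label{node}
\end{equation}
where $c_b=\min\{p,f-\frac12\}>0$. On average, the pair field thus changes sign across an excess atom.

Indeed, with the Marshall sign removed, the operator on the left is $-S_j/2$ on a bond interrupted by a single hole at $x$. A word with $M$ ones has at most $2\min(M,n-M)$ unequal bonds, so
\[
\tfrac12\sum_jS_j\ge\big[p-\tfrac12(1+b)_+\big]n-K_n=c_bn-K_n.
\]
Let $\mathcal Z=-\sum_x\mathrm{Re}\,\Delta^\dagger_{x-1}q_x\Delta_{x+1}-c_bN$, and take any doublon-free state obeying Eq.~(\ref{apriori}). Tile the chains by intervals of $R\simeq\kappa J^{-1/2}$ sites, shifted so that their end sites hold at most a fraction $2/R$ of the holes. Equation~(\ref{flat}) gives $N_I(\chi_I-F_I)\le2R^2T_I$. Projecting the contribution of each interval with $F_I$ therefore changes $\langle\mathcal Z\rangle$ by at most $C\kappa J^{1/2}\Omega$. After projection the hole samples all bonds equally, and the interval contributes at least $-(K_{R-1}+c_b)/R$. By Eq.~(\ref{cut}) these terms sum to $O(J/\kappa^2)\Omega$. Hence $\langle\mathcal Z\rangle\ge-o(J^{1/2})\Omega$.

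Now add $J\mathcal Z$ to $\mathcal H$. The unitary transformation changes this term by $O(J^2)\Omega$, and Eq.~(\ref{apriori}) remains valid. The ground-state energy therefore drops by at most $o(J^{3/2})\Omega$. Using the unperturbed ground state as a trial state, and $N\ge N_\uparrow-N_\downarrow$, we obtain Eq.~(\ref{node}).

The entropy per site is at most $\ln4$, so Table~\ref{tab} also holds at temperatures $o(J^{3/2})$. We have not treated higher temperatures. Nor have we proved long-range FFLO order, or obtained a useful rate for the error in Eq.~(\ref{main}).

Three points emerge from a comparison with earlier work. (1) The three sequences of polarized and paired shells found by DMFT~\cite{KT} all occur in the exact ground state, and at strong attraction their boundaries are straight lines in the $(t_\perp,h)$ plane. (2) That calculation was mainly at unitarity, with $|U|$ between about 2 and 8, and found polarized edges as soon as the chains were coupled. At strong attraction the 1D structure with paired edges survives on the whole interval $t_\perp<t_\perp^c$. The two regimes of coupling are different, so these results do not conflict. (3) For continuum tubes the measured crossover is proportional to the binding energy, $t_\perp^c=0.025(7)\,\epsilon_B$.~\cite{Revelle} On a lattice at strong attraction, $\epsilon_B\simeq|U|$, and Eq.~(\ref{main}) gives $t_\perp^c\propto1/\epsilon_B$. Stronger binding then favors the 3D structure.

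These predictions can be tested by adding a lattice along the tubes of existing experiments.~\cite{Liao,Revelle} The threshold is read from the central spin density at small polarization, and its dependence on the interaction and the filling contains no adjustable parameter. A second test is Eq.~(\ref{mag}): at fixed chemical potentials, the spin profile inside the pair cloud should not change with $t_\perp$ at leading order, while the polarized edges move outward.

\end{document}
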